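\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hb}{\bar h}
\newcommand{\zb}{\bar z}
\newcommand{\sm}{\smallsetminus}

\title{The free boson and the $O(2)$ bootstrap bounds in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a complex scalar field of dimension $\Delta$ in a unitary two-dimensional conformal field theory. He, Rong and Su found numerically that the optimal bootstrap bound for the lightest scalar in $\phi\times\phi$ is the free boson value $4\Delta$, along the whole of their curve. We prove this for $0<\Delta\le(5-\sqrt5)/4=0.69\ldots$ and show that the free boson is the only extremizer. We also prove that the statement is false for large $\Delta$, by constructing unitary solutions of the crossing equations with gap $4\Delta+8\lfloor\Delta/3\rfloor$.

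For $\Delta\le1/4$ we prove that the optimal bound for the lightest non-trivial scalar in $\phi\times\bar\phi$ is $2$, and the free boson is again the only extremizer. As an application, we show that the $SU(2)_1$ Wess--Zumino--Witten model saturates the $O(4)$ bound exactly. The main upper bound comes from a symmetrized product of two contour functionals with elementary kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The conformal bootstrap leads to extremal problems of the following kind. A four-point function of a unitary conformal field theory has several expansions in explicit special functions, with non-negative coefficients, and these expansions must agree. One asks how large a gap the set of exponents, called the spectrum, can have. Upper bounds come from linear functionals that have the right sign on all admissible terms. Lower bounds come from examples, and an example \emph{saturates} the bound if the two match. Beginning with \cite{RRTV}, such bounds have been computed numerically, and in two dimensions known theories often seem to saturate them \cite{RV}. A functional that proves saturation has to vanish on the entire spectrum of the example, and few such functionals are known.

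The model case is the one-dimensional problem, solved by Maz\'a\v{c} \cite{Maz} and Maz\'a\v{c}--Paulos \cite{MP} with contour integrals that produce a squared sine as a factor. Hartman, Maz\'a\v{c} and Rastelli \cite{HMR} showed that the same mechanism underlies Viazovska's Fourier eigenfunctions \cite{V}. Ghosh, Kaviraj and Paulos \cite{GKP} extended the one-dimensional theory to fields with a global symmetry. In two dimensions the spectrum is indexed by pairs of weights. Here Paulos \cite{P} introduced products of one-variable functionals and applied them to a real field, in particular to the energy field of the Ising model.

For a complex field $\phi$ of dimension $\Delta$ in two dimensions, the bounds were computed numerically by He, Rong and Su \cite[\S4.1]{HRS}. They found that the bound for the lightest scalar of charge two follows the free boson line $4\Delta$ over their whole curve, and they attributed a small discrepancy at larger $\Delta$ to truncation. They also found that the bound for the lightest neutral scalar takes the free boson value $2$ when $\Delta$ is small. To our knowledge, neither observation has been proved for any value of $\Delta$.

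We prove both observations on explicit intervals, together with uniqueness of the extremizer. We also show that the first one does not extend to all $\Delta$.

\subsection{Statement of results}\label{subsec:results}
For $h>0$ let $k_h(z)=z^h\,{}_2F_1(h,h;2h;z)$, and let $k_0=1$. Consider two functions $a,b\colon[0,\infty)^2\to[0,\infty)$ of countable support such that
\[
a(0,0)=1,\qquad h-\hb\in\Z\ \text{ if } a(h,\hb)>0,\qquad h-\hb\in2\Z\ \text{ if } b(h,\hb)>0 .
\]
Points $(h,\hb)$ in the support of $a$ are called \emph{neutral operators}, and points in the support of $b$ are called \emph{charged operators}. An operator has \emph{dimension} $h+\hb$ and \emph{spin} $\ell=|h-\hb|$. It is a \emph{scalar} if $\ell=0$. We form the series
\[
G^{\pm}(z,\zb)=\sum_{h,\hb}(\pm1)^{\ell}a(h,\hb)\,k_h(z)k_{\hb}(\zb),\qquad
H(z,\zb)=\sum_{h,\hb}b(h,\hb)\,k_h(z)k_{\hb}(\zb),
\]
and we put $u=z\zb$, $v=(1-z)(1-\zb)$. A bar always marks an independent variable. We call $(a,b)$ a \emph{solution} with external dimension $\Delta>0$ if the series converge for $z,\zb\in(0,1)$ and satisfy
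\begin{align}
v^{\Delta}G^+(z,\zb)&=u^{\Delta}G^+(1-z,1-\zb),\label{eq:C1}\\
v^{\Delta}G^-(z,\zb)&=u^{\Delta}H(1-z,1-\zb).\label{eq:C2}
\end{align}
These are the $O(2)$ crossing equations \cite[Eq.~(5)]{HRS}, except that we do not require symmetry under $h\leftrightarrow\hb$. The numbers $a$ and $b$ are the squared coefficients in the operator products $\phi\times\bar\phi$ and $\phi\times\phi$. Only global conformal symmetry enters, and no current or stress tensor is assumed to exist.

The \emph{free boson} is the solution given by
\begin{equation}\label{eq:free}
G^+=v^{-\Delta},\qquad G^-=v^{\Delta},\qquad H=u^{2\Delta}v^{-\Delta}.
\end{equation}
Its coefficients are non-negative (see \S\ref{sec:pf2}), and its neutral operators have integer weights. It satisfies $a(1,1)=\Delta^2$ and $b(2\Delta,2\Delta)=1$. Its lightest charged scalar has dimension $4\Delta$, and its lightest neutral scalar other than $(0,0)$ has dimension $2$.

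\begin{theorem}\label{thm:charged}
Let $0<\Delta\le\Delta_0:=(5-\sqrt5)/4$. Every solution other than the free boson has a charged scalar of dimension strictly less than $4\Delta$. In particular, the optimal bound for the lightest charged scalar is $4\Delta$.
\end{theorem}

\begin{theorem}\label{thm:examples}
Let $\Delta>0$, and let $j$ be an integer with $0\le j\le\Delta/3$. There is a solution, symmetric under $h\leftrightarrow\hb$, whose lightest charged scalar has dimension $4\Delta+8j$. In particular, the free boson does not saturate the bound for any $\Delta\ge3$.
\end{theorem}

\begin{theorem}\label{thm:neutral}
Let $0<\Delta\le1/4$. Every solution other than the free boson has a neutral scalar with dimension in the open interval $(0,2)$. In particular, the optimal bound for the lightest neutral scalar other than $(0,0)$ is $2$.
\end{theorem}

A scalar of dimension less than $2$ is called relevant. Theorem \ref{thm:neutral} thus says that if a critical phase has no relevant neutral scalar, then every charged field of dimension at most $1/4$ has the four-point function of a Luttinger liquid.

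\subsection{On the range of $\Delta$}
Theorems \ref{thm:charged} and \ref{thm:examples} together show that the free boson saturates the charged bound on an initial interval, but not for all $\Delta$. They do not locate the transition, and we leave the range $\Delta_0<\Delta<3$ open. In particular, we do not decide whether the discrepancy seen in \cite{HRS} is real. The constants $\Delta_0$, $3$ and $1/4$ are what our arguments give, and we do not claim that they are optimal. We also do not claim that the solutions in Theorem \ref{thm:examples} extend to complete conformal field theories.

\subsection{An example}
For $\Delta=3$ and $j=1$, the solution of Theorem \ref{thm:examples} is given by
\[
v^3G^+=1+9\big(z(1-z)+\zb(1-\zb)\big)+189\big(z^2(1-z)^2+\zb^2(1-\zb)^2\big).
\]
With $y=z^2/(1-z)$, the series $H$ is the symmetrized product of $y^3$ and $y^3-18y^2+378y$. The first factor involves $k_6,k_8,k_{10},\dots$. The second involves $k_2,k_4,k_{10},k_{12},\dots$, because the coefficients of $k_6$ and $k_8$ cancel. A scalar must have the same weight in both factors, so the lightest one has dimension $20$, against $12$ for the free boson.

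\subsection{The $O(N)$ equations}
Let $N\ge2$. In the notation of \cite[Eq.~(5)]{HRS}, the $O(N)$ crossing equations turn into \eqref{eq:C1} and \eqref{eq:C2} under the substitution
\[
b=\lambda_T^2,\qquad a=\lambda_S^2+\big(\tfrac12-\tfrac1N\big)\lambda_T^2\ \ (\ell\text{ even}),\qquad a=\tfrac12\lambda_A^2\ \ (\ell\text{ odd}).
\]
We therefore call a solution an \emph{$O(N)$-solution} if $a\ge(\frac12-\frac1N)b$ everywhere. Its charged operators are then the symmetric traceless tensors. The $SU(2)_1$ Wess--Zumino--Witten model gives an $O(4)$-solution with $\Delta=1/2$ whose lightest charged scalar has dimension $2$. It was observed in \cite[\S3.1]{HRS} to lie on the numerical bound. The next corollary shows that it lies on the exact bound, and that it is the only solution there.

\begin{corollary}
Let $N\ge3$ and $0<\Delta\le\Delta_0$. An $O(N)$-solution without charged scalars of dimension less than $4\Delta$ exists if and only if $\Delta=1/2$ and $N\le4$. When it exists, it is unique.
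\end{corollary}
\begin{proof}
By Theorem \ref{thm:charged}, the only candidate is \eqref{eq:free}. Since $b(2\Delta,2\Delta)=1$, we need $a(2\Delta,2\Delta)\ge\frac12-\frac1N>0$. This forces $2\Delta\in\Z$, hence $\Delta=1/2$, and then $a(1,1)=1/4$ forces $N\le4$. Conversely, for $\Delta=1/2$ we have $z(1-z)^{-1/2}=(1-z)^{-1/2}-(1-z)^{1/2}$. By \eqref{eq:flip} below, the right side is twice the part of $(1-z)^{-1/2}$ that involves the $k_n$ with $n$ odd. Hence $b=4a$ when $h$ and $\hb$ are both odd, and $b=0$ otherwise.
\end{proof}

\subsection{Some notation}
We write $\lambda_h=h(h-1)$ and $y=y(z)=z^2/(1-z)$. The operator $D=z^2\partial_z(1-z)\partial_z$ satisfies $Dk_h=\lambda_hk_h$. We use the radial coordinate of \cite{HR}, in which
\begin{equation}\label{eq:rho}
k_h(z)=(4\rho)^h\,{}_2F_1\big(\tfrac12,h;h+\tfrac12;\rho^2\big),\qquad \rho=\rho(z)=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}} .
\end{equation}
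The function $\rho$ maps $\C\sm[1,\infty)$ onto the unit disc, and the Taylor coefficients in \eqref{eq:rho} are non-negative. Consequently our series converge absolutely and locally uniformly when both variables lie in $\C\sm((-\infty,0]\cup[1,\infty))$. Since $\rho(z/(z-1))=-\rho(z)$, we have
\begin{equation}\label{eq:flip}
k_h\Big(\frac{z}{z-1}\pm i0\Big)=e^{\pm\pi ih}k_h(z),\qquad 0<z<1 .
\end{equation}
The functions $k_h(z)$ grow at most logarithmically as $z\to1$ and as $z\to\infty$. Sums written as $\sum a\cdots$ or $\sum b\cdots$ run over all $(h,\hb)$. Constants implied by $\lesssim$ may depend on the solution, but not on $h$ or $\hb$.

\section{Proof of Theorem \ref{thm:examples}}\label{sec:pf2}

We first build polynomial solutions of a one-variable version of \eqref{eq:C1} and \eqref{eq:C2}, whose charged spectrum omits the first $2j$ weights of the free boson. In \S\ref{subsec:concl2} we pair them with the free boson in the other variable. The positivity of all coefficients will follow from the next lemma, which is used again in \S\ref{sec:pf1}. We prove it in Appendix \ref{app:positivity}.

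\begin{lemma}\label{lem:positivity}
Let $p,q,h\ge0$. The following expansions hold, and converge absolutely for $|\rho|<1$.
\begin{enumerate}[(i)]
\item $z^{2p}(1-z)^{-p-q}=\sum_{n\ge0}c_nk_{2p+n}$ with all $c_n\ge0$.
\item $y^pk_h=\sum_{m\ge0}c_mk_{h+2p+2m}$ with all $c_m\ge0$.
\item If $p>0$, then $y^p=\sum_{x\in2p+2\Z}C_p(x)k_x$, where $C_p(x)>0$ for $x\ge2p$, $C_p(x)=0$ for $x<2p$, and
\begin{equation}\label{eq:Crec}
(\lambda_x-\lambda_{2p})\,C_p(x)=p^2\,C_{p+1}(x).
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Polynomial solutions in one variable}
Put $K=2j$, so that $\Delta\ge3K/2$. For $n\ge-K$ let $\nu_n=\lambda_{2\Delta+2n}$. If $K>0$, then $2\Delta-2K\ge2$, so the $\nu_n$ are strictly increasing. We define a polynomial $P$ and expand it in Newton's form:
\[
P(\lambda):=\prod_{n=0}^{K-1}(\lambda-\nu_n)=\sum_{i=0}^Kd_i\prod_{l=i+1}^K(\lambda-\nu_{-l}).
\]
Here $d_0=1$. For $i\ge1$, the number $d_i$ is the divided difference of $P$ at $\nu_{-K},\dots,\nu_{-i}$, so it equals $P^{(K-i)}(\xi)/(K-i)!$ for some $\xi<\nu_0$. The polynomial $P^{(K-i)}$ has degree $i$ and positive leading coefficient, and all its roots lie in $[\nu_0,\infty)$. Therefore $(-1)^id_i>0$. Set
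\[
g(t)=\sum_{i=0}^Kg_it^i,\qquad g_i=d_i\prod_{l=i+1}^K(\Delta-l)^2,
\]
and define
\[
f^+(z)=(1-z)^{-\Delta}g\big(-z(1-z)\big),\qquad f^-(z)=(1-z)^{\Delta}g\Big(\frac{z}{(1-z)^2}\Big),\qquad f^c(z)=y^{\Delta}g(1/y).
\]
By inspection,
\begin{equation}\label{eq:chiral}
(1-z)^{\Delta}f^+(z)=z^{\Delta}f^+(1-z),\qquad (1-z)^{\Delta}f^-(z)=z^{\Delta}f^c(1-z).
\end{equation}

\begin{lemma}\label{lem:chiral}
We have $f^{\pm}=\sum_{n\ge0}(\pm1)^nr_nk_n$ with $r_n\ge0$ and $r_0=g_0>0$. Moreover $f^c=\sum_{n\ge-K}r_n'k_{2\Delta+2n}$, where $r_n'=0$ for $0\le n<K$ and $r_n'>0$ otherwise.
\end{lemma}
\begin{proof}
Since $(-1)^ig_i>0$, we have $f^+=\sum_i|g_i|z^i(1-z)^{i-\Delta}$. Part (i) of Lemma \ref{lem:positivity} applies to each term, with $p=i/2$ and $q=\Delta-3i/2\ge0$. The expansion of $f^-(z)=f^+(z/(z-1))$ then follows from \eqref{eq:flip}.

Let $x=2\Delta+2n$ with $n\ge-K$. Repeated use of \eqref{eq:Crec} gives
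\[
C_{\Delta-i}(x)=C_{\Delta-K}(x)\prod_{l=i+1}^K\frac{\nu_n-\nu_{-l}}{(\Delta-l)^2}.
\]
Hence the coefficient of $k_x$ in $f^c=\sum_ig_iy^{\Delta-i}$ is $r_n'=C_{\Delta-K}(x)P(\nu_n)$. The first factor is positive. The second vanishes for $0\le n<K$, and it is positive otherwise because $K$ is even.
\end{proof}

\subsection{Conclusion}\label{subsec:concl2}
\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $e^{\pm}=(1-z)^{\mp\Delta}$ and $e^c=y^{\Delta}$ be the functions obtained for $K=0$. Put
\[
G^{\pm}=\frac{f^{\pm}(z)e^{\pm}(\zb)+e^{\pm}(z)f^{\pm}(\zb)}{2g_0},\qquad
H=\frac{f^{c}(z)e^{c}(\zb)+e^{c}(z)f^{c}(\zb)}{2g_0}.
\]
By Lemma \ref{lem:chiral}, these have expansions of the form required in \S\ref{subsec:results}, with $a(0,0)=1$. By \eqref{eq:chiral}, they satisfy \eqref{eq:C1} and \eqref{eq:C2}. The pair $(h,h)$ is a charged operator exactly when $k_h$ occurs in both $e^c$ and $f^c$, that is, when $h=2\Delta+2n$ with $n\ge K$. The lightest charged scalar thus has dimension $4\Delta+4K=4\Delta+8j$.
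\end{proof}

\section{Proof of Theorem \ref{thm:charged}}\label{sec:pf1}

Throughout this section we fix a solution $(a,b)$. In \S\ref{subsec:functionals} we define a functional $\Phi$ and show that it may be applied term by term to \eqref{eq:C2}. Its signs on the two sides of that equation are determined in \S\ref{subsec:neutral} and \S\ref{subsec:charged}. If there are no light charged scalars, these signs force all neutral weights to be integers, and we treat such solutions in \S\ref{subsec:integral}.

\subsection{Growth estimates}
For $\varepsilon>0$ let $R_\varepsilon=\{z\in\C:|1-z|\ge\varepsilon,\ |\arg(1-z)|\le\pi-\varepsilon\}$.

\begin{lemma}\label{lem:growth}
We have $G^+\lesssim v^{-\Delta}$ on $(0,1)^2$. Moreover, for each $\varepsilon>0$,
\begin{equation}\label{eq:growth}
\sum a\,|k_h(z)k_{\hb}(\zb)|\lesssim_\varepsilon|1-z|^{\Delta}|1-\zb|^{\Delta},\qquad z,\zb\in R_\varepsilon .
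\end{equation}
\end{lemma}
\begin{proof}
The function $G^+$ is non-decreasing in each variable. If $z,\zb\ge1/2$, then \eqref{eq:C1} gives $v^{\Delta}G^+\le G^+(\frac12,\frac12)$. In general, replacing $z$ and $\zb$ by $\max(z,\frac12)$ and $\max(\zb,\frac12)$ decreases $v^{\Delta}G^+$ by a factor of at most $4^{\Delta}$. This proves the first claim.

For $z\in R_\varepsilon$, define $z_*\in[0,1)$ by $\rho(z_*)=|\rho(z)|$. Then $|k_h(z)|\le k_h(z_*)$ by \eqref{eq:rho}. With $r=\sqrt{1-z}$ we have
\[
\sqrt{1-z_*}=\frac{1-|\rho|}{1+|\rho|}=\frac{4\real r}{(|1+r|+|1-r|)^2}\ge\frac{\real r}{(1+|r|)^2}\gtrsim_\varepsilon\frac1{|r|}.
\]
So \eqref{eq:growth} follows from the first claim, applied at $(z_*,\zb_*)$.
\end{proof}

\subsection{Two contour functionals}\label{subsec:functionals}
The map $z=\tanh^2(\theta/2)$ identifies the half-strip $\{\real\theta>0,\ |\imag\theta|<\pi\}$ with $\C\sm((-\infty,0]\cup[1,\infty))$. In this coordinate,
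\[
1-z=\cosh^{-2}(\theta/2),\qquad\rho(1-z)=e^{-\theta},\qquad y(1-z)=4/\sinh^2\theta .
\]
We put
\[
\kappa_h(\theta)=k_h(1-z),\qquad s_h(\theta)=(1-z)^{-\Delta}k_h(z),\qquad t_h(\theta)=\big(\tfrac14\sinh^2\theta\big)^{\Delta}\kappa_h(\theta).
\]
By \eqref{eq:rho}, the functions $\kappa_h$ and $t_h$ extend holomorphically to $\real\theta>0$. Dividing \eqref{eq:C2} by $v^{2\Delta}$ and continuing analytically, we obtain
\begin{equation}\label{eq:B}
\sum(-1)^{\ell}a\,s_h(\theta)s_{\hb}(\bar\theta)=\sum b\,t_h(\theta)t_{\hb}(\bar\theta)
\end{equation}
for $\theta$ and $\bar\theta$ in the half-strip. Let $\mathcal C$ be the union of the three straight segments $(0,1]$, $[1,\pi i)$ and $[1,-\pi i)$.

\begin{lemma}\label{lem:bounded}
The sums of the absolute values of the terms on both sides of \eqref{eq:B} are bounded on $\mathcal C\times\mathcal C$.
\end{lemma}
\begin{proof}
The contour approaches $\pm\pi i$ non-tangentially, so its image in the $z$-plane lies in some $R_\varepsilon$. The claim for the left side is therefore \eqref{eq:growth}. On $\mathcal C$ we also have $|\sinh\theta|\lesssim\sinh(\real\theta)$ and $|\kappa_h(\theta)|\le\kappa_h(\real\theta)$, hence $|t_h(\theta)|\lesssim t_h(\real\theta)$. This reduces the claim for the right side to $\theta,\bar\theta\in(0,1]$. There all its terms are non-negative, and their sum is bounded by \eqref{eq:B}.
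\end{proof}

We use the two kernels
\[
m_\alpha(\theta)=\theta\coth\theta-1,\qquad m_\beta(\theta)=1 .
\]
Both are even, and both satisfy
\begin{equation}\label{eq:mean}
m(\theta-\pi i)+m(\theta+\pi i)=2m(\theta).
\end{equation}
For $\omega\in\{\alpha,\beta\}$ we define
\begin{equation}\label{eq:omega}
\omega[f]=\int_0^1m_\omega(\theta)f(\theta)\,d\theta+\frac12\sum_{\pm}\int_1^{\pm\pi i}m_\omega(\theta\mp\pi i)f(\theta)\,d\theta .
\end{equation}
The kernels are bounded on the segments where they appear. So $\alpha$ and $\beta$ are finite complex measures on $\mathcal C$. Following Paulos \cite{P}, we pass to the symmetrized product
\[
\Phi[f,g]=\alpha[f]\beta[g]+\beta[f]\alpha[g].
\]
By Lemma \ref{lem:bounded} we may integrate \eqref{eq:B} term by term against $\alpha\otimes\beta+\beta\otimes\alpha$ (compare the criterion in \cite{QR}). This gives the absolutely convergent sum rule
\begin{equation}\label{eq:sumrule}
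\sum b\,\Phi[t_h,t_{\hb}]-\sum(-1)^{\ell}a\,\Phi[s_h,s_{\hb}]=0 .
\end{equation}

\subsection{The neutral terms}\label{subsec:neutral}
Let $\sigma_h(X)=\big(\frac{1+X}2\big)^{\Delta}k_h\big(\frac{1-X}2\big)$, which is positive for $-1<X<1$. By \eqref{eq:flip}, the boundary values of $s_h$ on the imaginary axis are
\begin{equation}\label{eq:sboundary}
s_h(\pm i\varphi)=e^{\pm\pi ih}\sigma_h(\cos\varphi),\qquad0<\varphi<\pi .
\end{equation}

\begin{lemma}\label{lem:neutral}
Let $h,\hb\ge0$ and $h-\hb\in\Z$. Then $(-1)^{\ell}\Phi[s_h,s_{\hb}]\le0$, with equality if and only if $h\in\Z$.
\end{lemma}
\begin{proof}
Suppose that $h>0$, or that $h=0$ and $\omega=\beta$. Then $m_\omega(\theta\mp\pi i)s_h(\theta)$ is integrable at $\theta=0$. By \eqref{eq:mean}, the functional $\omega[s_h]$ is the mean of two integrals, taken from $0$ through $1$ to $\pm\pi i$. We move both paths to the imaginary axis and use \eqref{eq:sboundary}. This gives
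\[
\omega[s_h]=-\sin(\pi h)\int_0^\pi m_\omega\big(i(\pi-\varphi)\big)\,\sigma_h(\cos\varphi)\,d\varphi .
\]
For $0<\psi<\pi$ we have $m_\alpha(i\psi)=\psi\cot\psi-1<0$. Hence, for $h>0$,
\[
\alpha[s_h]=\sin(\pi h)\,I_h,\qquad\beta[s_h]=-\sin(\pi h)\,J_h\qquad\text{with } I_h,J_h>0,
\]
and $\beta[s_0]=0$. If $h\in\Z$, then $\beta[s_h]=\beta[s_{\hb}]=0$, so $\Phi[s_h,s_{\hb}]=0$. Otherwise $h$ and $\hb$ are positive, and $\sin(\pi\hb)=(-1)^{\ell}\sin(\pi h)$. In this case
\[
(-1)^{\ell}\Phi[s_h,s_{\hb}]=-\sin^2(\pi h)\,(I_hJ_{\hb}+J_hI_{\hb})<0 .\qedhere
\]
\end{proof}

\subsection{The charged terms}\label{subsec:charged}
The functionals do not depend on $\Delta$, and their action on $t_h$ has a closed form when $\Delta=1$. We compute this case first and then reduce to it. For $x>0$ put
\[
\tau_x(\theta)=\tfrac14\sinh^2\theta\;\kappa_x(\theta),\qquad\mu(x)=\lambda_x-2=(x-2)(x+1),\qquad
E(x)=\frac{1-\cos\pi x}{4\mu(x)^2}\int_0^\infty\kappa_x(\theta)\,d\theta .
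\]
The singularity of $E$ at $x=2$ is removable, and $E(x)\ge0$.

\begin{lemma}\label{lem:closedform}
For all $x>0$ we have $\alpha[\tau_x]=3E(x)$ and $\beta[\tau_x]=\mu(x)E(x)$. Consequently,
\begin{equation}\label{eq:closedform}
\Phi[\tau_x,\tau_{x'}]=3E(x)E(x')\big(\mu(x)+\mu(x')\big).
\end{equation}
\end{lemma}
\begin{proof}
Both sides of each formula are holomorphic in $\real x>0$, so we may assume $x>2$. Then $\tau_x$ decays exponentially as $\real\theta\to\infty$, and $\tau_x(\theta\pm\pi i)=e^{\mp\pi ix}\tau_x(\theta)$. In \eqref{eq:omega} we replace the segment from $1$ to $\pm\pi i$ by the ray from $1$ to $\infty$, followed by the horizontal ray from $\infty\pm\pi i$ back to $\pm\pi i$. Using \eqref{eq:mean}, we get
\[
\omega[\tau_x]=(1-\cos\pi x)\int_0^\infty m_\omega(\theta)\tau_x(\theta)\,d\theta .
\]
Write $\langle g\rangle=\int_0^\infty g\,\kappa_x\sinh\theta\,d\theta$, and let $g_1=\sinh\theta$ and $g_2=\theta\cosh\theta-\sinh\theta$. The last integral equals $\frac14\langle g_1\rangle$ for $\omega=\beta$, and $\frac14\langle g_2\rangle$ for $\omega=\alpha$.

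The operator $L=\partial_\theta^2+\coth\theta\,\partial_\theta$ is symmetric with respect to $\sinh\theta\,d\theta$, and it satisfies $L\kappa_x=\lambda_x\kappa_x$. Direct differentiation gives
\[
(L-2)g_1=1/\sinh\theta,\qquad(L-2)g_2=3g_1 .
\]
We integrate these identities against $\kappa_x\sinh\theta$ and apply Green's formula. The boundary terms $\sinh\theta\,(g_i'\kappa_x-g_i\kappa_x')$ are $O(\theta|\log\theta|)$ at $0$ and $O(\theta e^{(2-x)\theta})$ at infinity, so they vanish. We obtain
\[
\mu(x)\langle g_1\rangle=\int_0^\infty\kappa_x\,d\theta,\qquad\mu(x)\langle g_2\rangle=3\langle g_1\rangle,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:charged}
Let $0<\Delta\le\Delta_0$, $h,\hb\ge0$ and $h-\hb\in2\Z$. If $h=\hb$, assume that $h\ge2\Delta$. Then $\Phi[t_h,t_{\hb}]\ge0$.
\end{lemma}
\begin{proof}
Put $p=1-\Delta$, so that $2p\ge(\sqrt5-1)/2$. Part (ii) of Lemma \ref{lem:positivity}, applied in the variable $1-z$, gives
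\[
t_h=\sum_{m\ge0}c_m\,\tau_{h+2p+2m},\qquad c_m\ge0 .
\]
On $\mathcal C$ we have $\sum_mc_m|\tau_{h+2p+2m}(\theta)|\lesssim t_h(\real\theta)$. The right side is integrable on $\mathcal C$, so $\alpha$ and $\beta$ may be applied term by term. The same holds for $\hb$. Thus $\Phi[t_h,t_{\hb}]$ is a non-negative combination of the quantities \eqref{eq:closedform} with
\[
x\in h+2p+2\Z_{\ge0},\qquad x'\in\hb+2p+2\Z_{\ge0}.
\]
By symmetry we may take $x\ge x'$. Our assumptions imply that $x\ge2$, $x'\ge2p$ and $x-x'\in2\Z$. If $x=x'$, then $\mu(x)+\mu(x')\ge0$. If $x\ge x'+2$, then
\[
\mu(x)+\mu(x')\ge\mu(x'+2)+\mu(x')=2(x'^2+x'-1)\ge0,
\]
because $x'\ge(\sqrt5-1)/2$.
\end{proof}

\subsection{Solutions with integer weights}\label{subsec:integral}
\begin{proposition}\label{prop:integral}
Suppose that all neutral operators have integer weights. Assume either that $\Delta<1/2$, or that $\Delta<1$ and there is no charged scalar of dimension less than $4\Delta$. Then the solution is the free boson.
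\end{proposition}
\begin{proof}
Let $A=v^{\Delta}G^+$, so that $A(z,\zb)=A(1-z,1-\zb)$ and $A(0,0)=1$. Since the weights are integers, $A$ is holomorphic on $(\C\sm[1,\infty))^2$. Fix $\zb\in(0,1)$. By the symmetry, $z\mapsto A(z,\zb)$ also extends to $\C\sm(-\infty,0]$, so it is entire. By \eqref{eq:growth} it is $O(|1-z|^{2\Delta})$ for $\real z\le1/2$, and by the symmetry it is $O(|z|^{2\Delta})$ for $\real z\ge1/2$. It is therefore a polynomial of degree at most $2\Delta$. The same holds with the two variables interchanged.

If $\Delta<1/2$, we conclude that $A=1$. If $\Delta<1$, the symmetry and the normalization leave only
\[
A=1+c\,\big((1-2z)(1-2\zb)-1\big)
\]
for some constant $c$. In either case \eqref{eq:flip} gives $G^-(z,\zb)=v^{\Delta}A\big(\frac z{z-1},\frac{\zb}{\zb-1}\big)$. Then \eqref{eq:C2} yields
\[
H(w,w)=w^{4\Delta}(1-w)^{-2\Delta}\big(1+4c\,(1-w)w^{-2}\big),\qquad0<w<1 .
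\]
Under the second assumption, every charged operator has dimension at least $d=\min(4\Delta,2)$, since operators that are not scalars have spin at least $2$. As $k_h(w)/w^h$ is non-decreasing, this implies $H(w,w)=O(w^d)$ for $w\to0$. But $d>4\Delta-2$, so $c=0$.

Thus $A=1$ under either assumption, and $G^{\pm}$ and $H$ are given by \eqref{eq:free}. These functions determine $a$ and $b$, by \eqref{eq:rho} and the uniqueness theorem for the Laplace transform.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:charged}]
Suppose that there is no charged scalar of dimension less than $4\Delta$. By Lemmas \ref{lem:neutral} and \ref{lem:charged}, every term on the left side of \eqref{eq:sumrule} is non-negative, so every term vanishes. By Lemma \ref{lem:neutral}, all neutral operators then have integer weights. Since $\Delta_0<1$, Proposition \ref{prop:integral} shows that the solution is the free boson.
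\end{proof}

\section{Proof of Theorem \ref{thm:neutral}}\label{sec:pf3}

For the neutral bound it suffices to work on the diagonal $z=\zb$, with rational kernels in the style of \cite{Maz,MP}. This time both crossing equations enter the sum rule. We fix a solution with $0<\Delta\le1/4$ and write $d=h+\hb$.

\subsection{The sum rule}
We regard $s_h$ and $t_h$ as functions of $X=\cosh\theta$ on $\C\sm(-\infty,1]$. The functions $\sigma_h$ of \S\ref{subsec:neutral} are holomorphic on $\C\sm((-\infty,-1]\cup[1,\infty))$. By \eqref{eq:rho} and \eqref{eq:flip}, the boundary values from the upper half-plane are
\begin{equation}\label{eq:three}
\begin{aligned}
s_h(X+i0)&=e^{\pi ih}\sigma_h(X)&&(-1<X<1),\\
\sigma_h(X+i0)&=e^{-\pi ih}s_h(X)&&(X>1),\\
t_h(-X+i0)&=e^{\pi i(2\Delta-h)}t_h(X)&&(X>1).
\end{aligned}
\end{equation}
Let $p_{\pm}(X)=(X\pm1)^{-3}$. Then $p_-(-X)=-p_+(X)$, and the difference $p_--p_+$ is even and $O(X^{-4})$ at infinity. Put $X_0=\cosh1$. Let $\gamma$ be the path from $-1$ to $X_0$ in the upper half-plane that is the image of the segment from $\pi i$ to $1$. We define
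\begin{align*}
\Lambda[f]&=\int_1^{X_0}p_+f\,dX-\int_{X_0}^\infty(p_--p_+)f\,dX-\real\int_\gamma p_-f\,dX,\\
\Lambda_0[f]&=\int_0^1p_+(X)\big(f(-X)-f(X)\big)\,dX-\real\int_0^{i\infty}(p_--p_+)f\,dX .
\end{align*}
Here $\real$ stands for the mean of the integrals over a path and over its mirror image. This is the real part when $f$ is real on the real axis.

The functional $\Lambda_0$ annihilates even functions, and $\sum a\,\sigma_h\sigma_{\hb}$ is even by \eqref{eq:C1}. We apply $\Lambda_0$ to this series and $\Lambda$ to \eqref{eq:B} with $\theta=\bar\theta$. By Lemmas \ref{lem:growth} and \ref{lem:bounded}, the sums of the absolute values of the terms are $O((1+|X|)^{4\Delta})$ on all the contours involved. So we may integrate term by term, and we obtain
\begin{equation}\label{eq:sumrule2}
\sum b\,\Lambda[t_ht_{\hb}]+\sum a\,F(h,\hb)=0,\qquad F(h,\hb):=\Lambda_0[\sigma_h\sigma_{\hb}]-(-1)^{\ell}\Lambda[s_hs_{\hb}].
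\end{equation}

\subsection{The signs of the terms}
\begin{lemma}\label{lem:T2}
For all $h,\hb\ge0$ we have $\Lambda[t_ht_{\hb}]\ge0$.
\end{lemma}
\begin{proof}
The function $f=t_ht_{\hb}$ is $O(|X|^{4\Delta-d})$ at infinity, and $4\Delta-d\le1$. By Cauchy's theorem in the upper half-plane and the last line of \eqref{eq:three},
\[
\int_\gamma p_-f\,dX=e^{\pi i(4\Delta-d)}\int_1^\infty p_+f\,dX-\int_{X_0}^\infty p_-f\,dX .
\]
Hence $\Lambda[f]=\big(1-\cos\pi(d-4\Delta)\big)\int_1^\infty p_+f\,dX\ge0$.
\end{proof}

\begin{lemma}\label{lem:S2}
Let $h,\hb\ge0$ and $h-\hb\in\Z$. If $h\in\Z$, then $F(h,\hb)=0$. If $h\notin\Z$, and if either $\ell\ge1$ or $d>2$, then $F(h,\hb)>0$.
\end{lemma}
\begin{proof}
Assume first that $d>2$, so that the integrals
\[
L_1=\int_{-1}^1\frac{\sigma_h\sigma_{\hb}}{(1-X)^3}\,dX,\qquad L_2=\int_1^\infty(p_--p_+)\,s_hs_{\hb}\,dX
\]
converge. We push $\gamma$ down to $[-1,X_0]$, and we rotate the ray $[0,i\infty)$ to the positive real axis. By \eqref{eq:three}, this gives
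\[
\Lambda[s_hs_{\hb}]=\cos(\pi d)L_1-L_2,\qquad\Lambda_0[\sigma_h\sigma_{\hb}]=L_1-\cos(\pi d)L_2 .
\]
Therefore $F=\big(1-(-1)^{\ell}\cos\pi d\big)\big(L_1+(-1)^{\ell}L_2\big)$. We substitute $z=(1-X)/2$ in $L_1$ and $z=(X-1)/(X+1)$ in $L_2$. With $\eta=\min(h,\hb)$, the result is
\begin{equation}\label{eq:F}
F=\frac{\sin^2(\pi\eta)}2\int_0^1(1-z)^{2\Delta}\Big(1+(-1)^{\ell}(1-z)^{1-4\Delta}(1-z^3)\Big)k_{\eta+\ell}(z)k_{\eta}(z)\,\frac{dz}{z^3}.
\end{equation}
The large bracket is positive on $(0,1)$, because $\Delta\le1/4$. This proves the lemma for $d>2$.

Now fix $\ell$. By its definition in \eqref{eq:sumrule2}, $F$ is holomorphic in $\eta$ for $\real\eta>-1/2$. Near $z=0$, the integrand in \eqref{eq:F} is $z^{2\eta+\ell-3}$ times a power series whose coefficients are holomorphic in $\eta$ on that half-plane. The integral thus continues meromorphically, with at most simple poles, and so $F$ vanishes at every integer $\eta\ge0$. The only case left is $\ell=1$ with $\eta>0$ not an integer. Here the bracket is $O(z)$, so the integral converges for $\real\eta>0$. Hence \eqref{eq:F} remains valid there, and it gives $F>0$.
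\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:neutral}]
Suppose that no neutral scalar has dimension in $(0,2)$. By Lemmas \ref{lem:T2} and \ref{lem:S2}, every term of \eqref{eq:sumrule2} is non-negative, so every term vanishes. By Lemma \ref{lem:S2}, all neutral operators then have integer weights. Since $\Delta<1/2$, Proposition \ref{prop:integral} shows that the solution is the free boson.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:positivity}}\label{app:positivity}

Each function in the lemma is a power $\rho^e$ times a function holomorphic in $|\rho|<1$. By \eqref{eq:rho}, it has a unique formal expansion in the $k_{e+n}$ with $n\ge0$. The operator $D$ acts on such expansions term by term. Since $y=16\rho^2/(1-\rho^2)^2$, only even $n$ occur in (ii) and (iii). If the coefficients of a formal expansion are non-negative, then it converges absolutely for $|\rho|<1$, because the $k_h$ have non-negative coefficients in $\rho$. It therefore suffices to determine the signs of the coefficients. In all three parts the leading coefficient is $1$.

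Let $W_{p,q}=z^{2p}(1-z)^{-p-q}$, and denote its coefficients by $c_n(p,q)$. Differentiation gives
\begin{equation}\label{eq:DW}
(D-\lambda_{2p})W_{p,q}=4pq\,W_{p+1/2,\,q+1/2}+(p-q)^2\,W_{p+1,\,q}.
\end{equation}
Comparing coefficients, we find for $n\ge2$ that
\[
n(4p+n-1)\,c_n(p,q)=4pq\,c_{n-1}\big(p+\tfrac12,q+\tfrac12\big)+(p-q)^2c_{n-2}(p+1,q).
\]
As $c_0=1$ and $c_1=q$, part (i) follows by induction on $n$, for all $p$ and $q$ simultaneously. For $q=0$ we have $W_{p,0}=y^p$, and \eqref{eq:DW} becomes \eqref{eq:Crec}. The same induction then gives the strict positivity in (iii).

For part (ii) we use the variable $\xi=2/z-1$. In this variable $D=\partial_\xi(\xi^2-1)\partial_\xi$ and $y=4/(\xi^2-1)$. The product rule and \eqref{eq:DW} give
\begin{equation}\label{eq:Dyk}
(D-\lambda_{h+2p})(y^pk_h)=p^2y^{p+1}k_h-4p\,y^p(\xi\partial_\xi+h)k_h .
\end{equation}
If $h=0$, the last term vanishes. If $h>0$, then $k_h$ is a positive multiple of the Legendre function $Q_{h-1}(\xi)$. The standard recurrences
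\[
Q_{\nu+1}'=\xi Q_\nu'+(\nu+1)Q_\nu,\qquad Q_{\nu+1}'-Q_{\nu-1}'=(2\nu+1)Q_\nu
\]
show that
\[
-(\xi\partial_\xi+h)Q_{h-1}=-Q_h'=\sum_{l\ge1}(2h+4l-1)\,Q_{h+2l-1}.
\]
So the right side of \eqref{eq:Dyk} is a non-negative combination of $y^{p+1}k_h$ and the functions $y^pk_{h+2l}$ with $l\ge1$.

Write $c_m(p,h)$ for the coefficients in (ii), and put $x=h+2p$. For $m\ge1$, comparing the coefficients of $k_{x+2m}$ in \eqref{eq:Dyk} expresses $2m(2x+2m-1)\,c_m(p,h)$ as a non-negative combination of $c_{m-1}(p+1,h)$ and the numbers $c_{m-l}(p,h+2l)$ with $1\le l\le m$. Part (ii) follows by induction on $m$. \qed

\end{document}
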